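\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\title{Permutational sums over cyclic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagy determined the multisets of $m$ elements of $\Z_m$ that have no ordering with $1a_1+\cdots+ma_m=0$. We give a short, elementary and self-contained proof of this classification, by a single induction that treats all moduli alike.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Given $m$ elements of $\Z_m=\Z/m\Z$, not necessarily distinct, can they be listed as $a_1,\dots,a_m$ so that $\sum_i ia_i=0$? Call such a list a \emph{zero ordering}. G\'acs, H\'eger, Nagy and P\'alv\"olgyi \cite{GHNP} answered this question for prime $m$, and Nagy \cite{Nagy} for every $m$. For odd $m$ there is only one obstruction.

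\begin{theorem}[\cite{Nagy}]\label{odd}
Let $m$ be odd. A multiset of $m$ elements of $\Z_m$ has a zero ordering unless it is of the form $\{a,\dots,a,a+b,a-b\}$ with $(b,m)=1$.
\end{theorem}

For even $m$ there are two.

\begin{prop}[\cite{Nagy}]\label{except}
Let $m$ be even, and let $2^k$ be the largest power of $2$ dividing $m$. A multiset $M$ of $m$ elements of $\Z_m$ has no zero ordering if
\begin{itemize}
\item[(i)] its elements are odd and pairwise congruent mod $2^k$, or
\item[(ii)] $M=\{a,\dots,a,a+b,a-b\}$ with $a$ even and $(b,m)=1$.
\end{itemize}
\end{prop}

\begin{theorem}[\cite{Nagy}]\label{even}
For even $m$, every other multiset of $m$ elements of $\Z_m$ has a zero ordering.
\end{theorem}

We derive all three statements from the following bound, in which the number of elements is unrelated to the order of the group.

\begin{theorem}\label{main}
Let $M=\{a_1,\dots,a_n\}$ be a nonempty multiset in $\Z_m$ whose differences $a_i-a_j$ generate $\Z_m$. Then the sums $\sum_i ia_{\pi(i)}$, $\pi\in S_n$, take at least $\min(m,n+1)$ values, unless $M$ is of one of the following types, where $(b,m)=1$:
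\begin{itemize}
\item[(I)] $M=\{a,\dots,a,a+b\}$ and $n\ge2$;
\item[(II)] $M=\{a,\dots,a,a+b,a-b\}$ and $n\ge3$.
\end{itemize}
\end{theorem}

We know of two earlier routes to Theorems \ref{odd} and \ref{even}. The proof in \cite{Nagy} takes the prime case from \cite{GHNP}, where it is obtained from the Combinatorial Nullstellensatz \cite{Alon}. It then cuts the multiset into blocks and repairs the exceptional ones, with separate arguments for odd and even order. The other route is a theorem of Grynkiewicz, Philipp and Ponomarenko \cite[Theorem 1.1]{GPP}, which is the work closest to ours. For $n$ elements whose differences generate a finite Abelian group $G$, they show that there are at least $\min(|G|-1,n)$ sums, and for $n\ge|G|$ they determine when the sums cover $G$. Their proof uses Kneser's addition theorem and a long case analysis. Unlike ours, it also applies to noncyclic groups.

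The plan of counting all the sums, by induction on both the number of elements and the order of the group, comes from \cite{GPP}. Comparing two consecutive intervals of weights and appealing to aperiodicity also occurs there, for the multisets $\{0,\dots,0,x,y\}$ (Case 2 of their proof), and factoring out a period is a standard device of additive combinatorics. What we add is that this comparison, applied to the deletion of one element, can drive the whole induction, provided that we aim at $n+1$ values instead of $n$. No addition theorem or polynomial method is needed, and the prime case is proved along with the rest.

Section 2 fixes the notation and computes the sums for types I and II. Theorem \ref{main} is proved in Section 3, and the classification is read off from it in Section 4.

\section{Preliminaries}

\begin{defn}
For a multiset $M=\{a_1,\dots,a_n\}$ in $\Z_m$, let
$$P(M)=\Big\{\sum_{i=1}^n ia_{\pi(i)}:\ \pi\in S_n\Big\}$$
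be the set of its \emph{permutational sums}, and let $K(M)$ be the subgroup generated by the differences $a_i-a_j$. We call $M$ \emph{primitive} if $K(M)=\Z_m$. For $x\in M$, let $M_x$ be $M$ with one copy of $x$ deleted. We call $x$ \emph{removable} if $M_x$ is primitive.
\end{defn}

Adding $c$ to every element of $M$ translates $P(M)$ by $(1+\cdots+n)c$, and affects neither $K(M)$ nor the property of being of type I or II. If $0\in M$, then $K(M)$ is generated by the elements of $M$. For a primitive multiset, the condition $(b,m)=1$ in the two types is automatic.

\begin{lemma}\label{types}
Let $M$ be a multiset of $n$ elements of $\Z_m$.
\begin{itemize}
\item[(i)] If $M$ is of type I, then $|P(M)|=\min(m,n)$.
\item[(ii)] If $M$ is of type II, then $|P(M)|=m$ for $n>m$, and $|P(M)|=\min(m-1,2n-2)$ for $n\le m$. For $n=m$ the missing value is $(1+\cdots+m)a$.
\end{itemize}
\end{lemma}

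\begin{proof}
Translate so that $a=0$. Then $P(M)$ is $\{b,2b,\dots,nb\}$ in the first case and $\{\pm b,\pm2b,\dots,\pm(n-1)b\}$ in the second, and $b$ has order $m$.
\end{proof}

\section{The number of permutational sums}

\noindent Suppose that Theorem \ref{main} is false, and take a counterexample $M$ with $m+n$ minimal. Thus $M$ is primitive and of neither type, and $P=P(M)$ satisfies
\begin{equation}\label{small}
|P|\le\min(m-1,n).
\end{equation}
In particular $m\ge2$. Hence $n\ge3$, since a single element is not primitive and a primitive pair is of type I. Write $\sigma$ for the sum of the elements of $M$. Every translate of $M$ is again a minimal counterexample, so we may translate freely.

The idea is to move one element $x$ from the last position to the first, which adds $\sigma-nx$ to the permutational sum. Minimality will force $\sigma=nx$ for every $x$. This is possible only if $m\mid n$, and then $n-1$ of the elements already give all $m$ values.

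\subsection{First step} \emph{If $P+h=P$, then $h=0$.}

\smallskip
Suppose that $h\ne0$, so that $P$ is a union of cosets of the nontrivial subgroup $H=\langle h\rangle$. The image $\overline M$ of $M$ in the smaller cyclic group $\Z_m/H$ is primitive, and $P(\overline M)$ is the image of $P$. By Lemma \ref{types} if $\overline M$ is of type I or II, and by minimality otherwise, $P(\overline M)$ either is all of $\Z_m/H$ or has at least $n-1$ elements. So either $P=\Z_m$ or $|P|\ge2(n-1)>n$. Both contradict \eqref{small}.

\subsection{Second step} \emph{If $x$ is removable and $M_x$ is not of type I, then $\sigma=nx$.}

\smallskip
We have
$$|P(M_x)|\ge\min(m-1,n)\ge|P|.$$
Indeed, if $M_x$ is of type II, then $n\ge4$, so $2(n-1)-2\ge n$ and Lemma \ref{types} applies; otherwise minimality does. Now take an ordering of $M_x$ with permutational sum $s$. Placing $x$ after it gives the sum $s+nx$, and placing $x$ before it gives $s+\sigma$. Thus $P$ contains both $P(M_x)+nx$ and $P(M_x)+\sigma$, and by the inequality above it equals both. Therefore $P+(\sigma-nx)=P$, and the first step gives $\sigma=nx$.

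\subsection{Third step} \emph{No $M_x$ is of type I.}

\smallskip
Otherwise some value occurs at least $n-2$ times in $M$, and after a translation $M=\{0,\dots,0,x,y\}$. As $M$ is of neither type, $x$, $y$ and $\sigma=x+y$ are all nonzero.

If $n\ge4$, then $0$ is removable and $\sigma\ne n\cdot0$, so $M_0$ is of type I by the second step. This forces $M=\{0,0,x,x\}$, where $x$ generates $\Z_m$. Then $P=\{3x,4x,\dots,7x\}$ has $\min(m,5)$ elements, contrary to \eqref{small}.

If $n=3$, then the elements are distinct, as $M$ is not of type I. The ordering $(u,v,w)$ has permutational sum $2\sigma+w-u$, so
$$P-2\sigma=\{\pm x\}\cup\{\pm y\}\cup\{\pm(x-y)\}.$$
These three sets are pairwise disjoint, because $u-v=\pm(w-v)$ would mean that $u=w$ or that $M$ is of type II. At most one of them is a singleton, because $\Z_m$ has at most one element of order two. Hence $|P|\ge5$, again contrary to \eqref{small}.

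\subsection{Fourth step} \emph{Some element is removable.}

\smallskip
Suppose not. Then the elements are distinct, and for each $x\in M$ there is a prime $p_x\mid m$ modulo which the elements of $M_x$ all have the same residue $c_x$. Since $M$ is primitive, $x\not\equiv c_x\pmod{p_x}$. As $n\ge3$, the prime $p_x$ determines $x$: it is the only element that is alone in its residue class. So the $n$ primes are distinct, and we can choose $x$ with $p_x>n$.

An ordering with $x$ in position $j$ has permutational sum congruent to
$$(1+\cdots+n)c_x+j(x-c_x)\pmod{p_x},$$
so orderings with $x$ in different positions have different sums. Position $n$ accounts for at least two sums, since exchanging the first two elements changes the sum by their difference. Thus $|P|\ge n+1$, contrary to \eqref{small}.

\subsection{Conclusion}
By the second and third steps, $\sigma=nx$ for every removable $x$. Translate $M$ so that $0$ is a removable element; then $\sigma=0$. Any other element $y$ is the negative of the sum of the elements of $M_y$, and $0\in M_y$, so $y$ is removable too. Hence $ny=0$ for all $y\in M$. These elements generate $\Z_m$, so $m\mid n$.

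The primitive multiset $M_0$ is not of type I, by the third step. Nor is it of type II: if $M_0=\{a,\dots,a,a+b,a-b\}$, then $0=\sigma=(n-1)a=-a$, and $M$ itself would be of type II. Since $P\supseteq P(M_0)$, minimality gives $|P|\ge\min(m,n)=m$. This contradicts \eqref{small} and proves Theorem \ref{main}. \qed

\section{The cases of odd and even order}

\noindent From now on $M$ consists of $m$ elements of $\Z_m$, and $t=1+\cdots+m$.

\begin{cor}\label{all}
If $M=\{a,\dots,a,a+b,a-b\}$ is of type II, then $P(M)=\Z_m\setminus\{ta\}$. Otherwise $P(M)=ta+K(M)$ for any $a\in M$.
\end{cor}

\begin{proof}
The first assertion is part of Lemma \ref{types}. For the second, translate so that $a=0$, and regard $M$ as a primitive multiset in the cyclic group $K(M)$, of order $d\le m$. If $M$ is of type II in this group, then $d<m$ by assumption. So in every case Lemma \ref{types} or Theorem \ref{main} gives $|P(M)|=d$.
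\end{proof}

In particular, a primitive $M$ that is not of type II attains every value. This is the conjecture of Britnell and Wildon \cite{BW} in the form stated in \cite{Nagy}; it also follows from \cite{GPP}.

\begin{proof}[Proof of Theorem \ref{odd}]
For odd $m$ we have $t\equiv0\pmod m$. By Corollary \ref{all}, $0\notin P(M)$ exactly when $M$ is of type II.
\end{proof}

\begin{proof}[Proof of Proposition \ref{except} and Theorem \ref{even}]
For even $m$ we have $t\equiv m/2\pmod m$, so $ta=0$ for even $a$ and $ta=m/2$ for odd $a$. We apply Corollary \ref{all}.

If $M$ is of type II, then (i) fails, and $0\notin P(M)$ exactly when $a$ is even. This is exception (ii).

If $M$ is not of type II, then $0\notin P(M)$ exactly when $a$ is odd and $m/2\notin K(M)$. The latter condition says that $K(M)$ has odd order, that is, $K(M)\subseteq2^k\Z_m$. This is exception (i). Finally, a multiset as in (ii) fails to be of type II only when $m=2$, and then it is $\{1,1\}$, which is covered by (i).
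\end{proof}

\end{document}
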